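\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\f}{\mathfrak f}
\newcommand{\g}{\mathfrak g}
\newcommand{\lf}{\mathfrak l}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\dd}{\mathrm d}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Flag}{Flag}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm0}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Normal Frames and Extrinsic Cartan Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
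We give a short proof of the theorem of Doubrov, Machida and Morimoto which
attaches a normal extrinsic Cartan connection to an osculating map
$\varphi\colon(M,\f)\to L/L^0\subset\Flag(V,\phi)$ of constant symbol, or to the
corresponding system of linear differential equations. Their tower of reductions
is replaced by one explicit operation on moving frames. A single formula shows
that finitely many repetitions of this operation make any adapted frame normal,
and that a normal frame is unique up to the isotropy group of the model. The
Cartan bundle is the union of the normal frames. We also derive the equivalence
criterion, the recursion for the structure function and the rigidity theorem.
\end{abstract}

\noindent\emph{Key words:} extrinsic geometry; filtered manifold; moving frame;
extrinsic Cartan connection; rigidity

\noindent\emph{2020 Mathematics Subject Classification:} 53A55; 53C24; 53C30

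\section{Introduction}\label{sec1}

Extrinsic geometry compares figures in a homogeneous space $L/L^0$ up to the
action of~$L$. The classical way to do so is to lift them to the group, because a
map from a connected manifold to $L$ is determined, up to translation, by the
Maurer--Cartan form it induces. A figure has many lifts, and the equivalence
problem amounts to selecting a canonical family of them.

Doubrov, Machida and Morimoto~\cite{DMM} made such a selection for the osculating
maps
\[
\varphi\colon\ (M,\f)\to L/L^0\subset\Flag(V,\phi)
\]
of constant symbol, and with it for involutive linear differential equations of
finite type. The proof of their main theorem descends through a tower of
principal bundles $Q(k)$. Each level has its own structure group, its own
splitting of the Lie algebra $\lf$ of $L$ and its own structure function, and
seven assertions about them are carried through a simultaneous
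induction~\cite[Section~5.6]{DMM}.

The aim of this paper is to prove the same theorem, in the same generality,
without the tower. We describe the argument section by section.

Section~\ref{sec2} contains the definitions. The symbol is a negatively graded
subalgebra $\g_-\subset\lf$. It has a relative prolongation $\g$, with isotropy
group $G^0$. The hypotheses of \cite{DMM} are that $\lf$ is graded~(C0), that $\g$
has a $G^0$-invariant graded complement $\g'$~(C1), and that the coboundaries have
a $G^0$-invariant graded complement $W$ in the positive part of
$\Hom(\g_-,\lf/\g)$~(C2). For disconnected $L$ we keep a convention that is tacit
in \cite{DMM}; see Remark~\ref{rem:K}.

In Section~\ref{sec3} we prove the main theorem of \cite{DMM}, which is stated in
its introduction and as its Theorem~5.5.

\begin{thm0}
Assume {\rm(C0)}, {\rm(C1)} and {\rm(C2)}. An $L/L^0$ extrinsic bundle of constant
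symbol of type $(\g_-,\gr V,L)$, once extended to the group $L^0$, has exactly one
reduction to $G^0$ that is a $W$-normal extrinsic Cartan connection. Two extrinsic
bundles, two differential equations, or two osculating maps with connected
domains, of this type are equivalent if and only if their connections are
isomorphic.
\end{thm0}

The idea is to attach the structure function to a moving frame $\sigma$ rather
than to a bundle. One splitting of $\lf$ then serves throughout, and the failure
of $\sigma$ to be normal is a function $\kappa_\sigma$ with values in $\g'$. For
\emph{every} adapted frame $\sigma$ and \emph{every} $\g'$-valued function $A$ of
degree at least $k\ge1$,
\[
\kappa_{\sigma\exp A}=\kappa_\sigma+A+(\text{terms of degree}>k).
\]
This formula presupposes no normalization in lower degrees, so it is proved once,
outside any induction. It shows at once that repeating
$\sigma\mapsto\sigma\exp(-\kappa_\sigma)$ makes $\sigma$ normal, and it shows that
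two normal frames differ by a $G^0$-valued function. No intermediate bundles or
groups have to be constructed, and no structure functions on different bundles
have to be compared. The normalization occupies Lemma~\ref{lem:change} and
Proposition~\ref{prop:normal}.

In Section~\ref{sec4} we use the structure equation for the first time. It gives
the recursion $\partial\chi_k=\Psi_k$ and the corollaries drawn in \cite{DMM},
including rigidity when $H^1_+(\g_-,\lf/\g)=0$. The same proof gives rigidity
without (C1) and (C2), for which \cite[Section~7]{DMM} builds a second tower. The
other results of that section, on non-principal bundles and on
infinite-dimensional~$L$, are not treated here.

The argument has several sources. Normalizing degree by degree goes back to
Wilczynski~\cite{Wil} and Cartan. Se-ashi~\cite{Se} constructed normal reductions
for semisimple symbols of depth one. Doubrov and Zelenko~\cite{DZ1,DZ2} treated
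curves of constant type and indicated the extension to submanifolds, and
Zelenko~\cite{Ze} describes the canonical bundle of a parametrized curve as a
union of normal moving frames; these constructions also proceed through a
sequence of bundles. Our formula is the counterpart for frames of the assertion
$(k)_6$ of \cite{DMM}. The way we use it is modelled on the gauge fixing lemma of
Drinfeld and Sokolov for connections in one variable~\cite{DS}; see
\cite[Lemma~2.1]{Fr}. The plan of making an arbitrary choice, correcting it, and
deducing canonicity from uniqueness is that of \v Cap and Slov\'ak for intrinsic
Cartan connections \cite[Section~3.1]{CS}, \cite{Cap}. Burstall and
Calderbank~\cite{BC1,BC2} select a canonical reduction along a submanifold by a
homological condition in the conformal and parabolic settings. Our contribution
is only to show that this direct method proves the general theorem, with one short
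computation. No result of the works just mentioned is used in the proofs.

\section{Relative prolongations and extrinsic bundles}\label{sec2}

The notions in this section are those of \cite{DMM}, where our $\g$, $\g'$, $G_0$,
$G^0$ carry a bar. Manifolds and Lie groups are second countable. Maps are smooth;
the proofs are the same for analytic or holomorphic maps.

\subsection{Filtrations and orders}

A \emph{filtered manifold} $(M,\f)$ is a manifold with subbundles
$TM=\f^{-\mu}\supset\dots\supset\f^{-1}\supset\f^0=0$ whose sections satisfy
$[\f^p,\f^q]\subset\f^{p+q}$. Let $(V,\phi)$ be a finite-dimensional real or
complex vector space with a descending filtration, $L\subset\GL(V)$ a Lie subgroup
with Lie algebra $\lf$, and $L^0$ the stabilizer of $\phi$ in~$L$. We always
assume:
\begin{itemize}
\item[(C0)] $V=\bigoplus V_p$ with $\phi^p=\bigoplus_{i\ge p}V_i$, and
$\lf=\bigoplus\lf_p$ is a graded subalgebra of $\gl(V)$.
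\end{itemize}
Put $\lf^k=\bigoplus_{p\ge k}\lf_p$ and fix $\nu\ge0$ with $\lf^{\nu+1}=0$. For
$k\ge1$ the exponential map is a diffeomorphism of $\lf^k$ onto a unipotent
subgroup of $L^0$.

For a linear map $T$ of filtered spaces we write $T=O(k)$ if $T$ sends the $p$-th
subspace into the $(p+k)$-th for all $p$. Orders add under composition, and
$\ad A=O(k)$ for $A\in\lf^k$. Since $\f^0=0$,
\begin{equation}\label{eq:gain}
\text{every $\lf^k$-valued $1$-form on $M$ is $O(k+1)$.}
\end{equation}

\subsection{Relative prolongation and complementary subspaces}

Fix a graded subalgebra $\g_-=\bigoplus_{p<0}\g_p$ of
$\lf_-=\bigoplus_{p<0}\lf_p$. Its \emph{relative prolongation} is the graded
subalgebra $\g=\bigoplus\g_p$ of $\lf$ given by
\[
\g_p=\Big\{A\in\lf_p\colon [\g_-,A]\subset\bigoplus_{i<p}\g_i\Big\},\qquad p\ge0.
\]
Put $\g^k=\g\cap\lf^k$. Let $G_0$ be the group of those $a\in L$ that preserve
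each $V_p$ and satisfy $\Ad(a)\g_-=\g_-$, and let $G^0=\exp(\g^1)G_0$. This group
has Lie algebra $\g^0$ and preserves $\g$ and $\g^0$, so it acts on
$\g_-\cong\g/\g^0$ and on $\lf/\g$. Let $K$ be the stabilizer of $\g_-$ for the
action of $L^0$ on $\gr\lf\cong\lf$. As in \cite[Section~5.3]{DMM}, it is
understood that
\begin{equation}\label{eq:K}
K=\exp(\lf^1)\,G_0 .
\end{equation}
The two factors of $a\in K$ depend smoothly on $a$, since the second is the degree
zero part of the matrix $a$.

\begin{rem}\label{rem:K}
Equality \eqref{eq:K} is automatic if $L$ is normalized by the dilations
$d_t=\bigoplus t^p\,\mathrm{id}_{V_p}$, $t>0$, and hence if $L$ is connected or
$L=\GL(V)$. Indeed, for $a\in K$ the curve $a(t)=d_tad_t^{-1}$ is polynomial in
$t$, and $a'(t)a(t)^{-1}\in\lf^1$ for $t>0$, hence for $t\ge0$. So
$a\in\exp(\lf^1)a(0)$, and $a(0)\in G_0$. For arbitrary $L$ the theorem would be
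false without \eqref{eq:K}. To see this, let $L\times\Gamma$ act on $V\oplus\R^2$,
where $\Gamma$ is the group of integral upper unitriangular matrices and $\R^2$ is
filtered by its invariant line. Then $\Gamma$ acts on the bundle of any osculating
map by automorphisms that preserve no reduction to $G^0$.
\end{rem}

Choose a graded complement $\g'$ to $\g$ in $\lf$, and identify it with $\lf/\g$.
For
\[
Z\in\lf=\g_-\oplus\g^0\oplus\g'
\]
we write $Z_-$, $Z_I$, $Z_{II}$ for the components in $\g_-$, $\g$, $\g'$. The
coboundary operator of the $\g_-$-module $\lf/\g$ preserves degrees. On $A\in\lf$
and $c\in\Hom(\g_-,\g')$ it is
\[
(\partial A)(v)=[v,A]_{II},\qquad
(\partial c)(v,w)=[v,cw]_{II}+[cv,w]_{II}-c[v,w].
\]
Let $C_+$ be the part of $\Hom(\g_-,\g')$ of positive degree, and choose a graded
subspace $W$ with
\[
C_+=\partial\lf^1\oplus W.
\]
Then $W\cap\ker\partial\cong H^1_+(\g_-,\lf/\g)$. The remaining hypotheses are:
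\begin{itemize}
\item[(C1)] $\g'$ is $G^0$-invariant;
\item[(C2)] $W$ is $G^0$-invariant.
\end{itemize}
By the definition of $\g$, an element $A\in\lf^1$ has $\partial A=0$ if and only
if $A_{II}=0$. Therefore
\begin{equation}\label{eq:delta}
\delta(\partial A+w)=A_{II},\qquad A\in\lf^1,\quad w\in W,
\end{equation}
defines a linear map $\delta\colon C_+\to\g'\cap\lf^1$. It preserves degrees, and
its kernel is $W$.

\subsection{Extrinsic bundles, differential equations and osculating maps}
\label{ss:bundles}

An \emph{$L/L^0$ extrinsic bundle} is a principal bundle $Q\to(M,\f)$, whose group
is a Lie subgroup $B\subset L^0$, with an $\lf$-valued $1$-form $\omega$. The form
is $\Ad$-equivariant, reproduces the generators of fundamental vector fields, and
satisfies $\dd\omega+\frac12[\omega,\omega]=0$. A \emph{frame} is a local section
$\sigma\colon U\to Q$. The first two properties of $\omega$ are equivalent to the
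rule
\begin{equation}\label{eq:gauge}
(\sigma a)^*\omega=\Ad(a)^{-1}\sigma^*\omega+a^{-1}\dd a,\qquad a\colon U\to B.
\end{equation}
An \emph{isomorphism} is a principal bundle isomorphism preserving $\omega$.

The rule \eqref{eq:gauge} extends $\omega$ uniquely to $Q\times_BL^0$. Two
extrinsic bundles are \emph{equivalent} if these extensions are isomorphic, and
\emph{congruent} if they are isomorphic over the identity of $M$. We replace the
given bundle $Q$ by its extension, so that its group is $L^0$. Every reduction of
$Q$, with the restriction of $\omega$, is then an extrinsic bundle congruent
to~$Q$.

The symbol is defined when $\sigma^*\omega=O(0)$ for all frames, which we assume.
At $z=\sigma(x)$ it is the graded map
$s_z=\gr(\sigma^*\omega)_x\colon\gr\f_x\to\lf_-$. By \eqref{eq:gain} and
\eqref{eq:gauge} it depends only on $z$, and
\begin{equation}\label{eq:symbol}
s_{za}=\gr\Ad(a)^{-1}\circ s_z .
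\end{equation}
Call $z$ \emph{adapted} if $s_z$ is a bijection onto $\g_-$. The bundle has
\emph{constant symbol of type $(\g_-,\gr V,L)$} if every fibre contains an adapted
point.

An \emph{$L/L^0$ differential equation} is a filtered vector bundle
$R=Q\times_{L^0}V$ with a flat connection $\nabla$ such that the forms
$\sigma^{-1}\nabla\sigma$ are $\lf$-valued and $\nabla_{\f^p}R^q\subset R^{p+q}$.
These forms obey \eqref{eq:gauge}, so they are the forms $\sigma^*\omega$ of an
extrinsic bundle $(Q,\omega)$, and
\[
\nabla_X(\sigma u)=\sigma\big(Xu+\sigma^*\omega(X)u\big),\qquad u\colon U\to V.
\]
This formula shows that the condition on $\nabla_{\f^p}$ means
$\sigma^*\omega=O(0)$, and that $s_z$ is the action of $\gr\f_x$ on $\gr R_x$ read
in the frame $z$. Thus equations of constant symbol and their isomorphisms are the
same as extrinsic $L^0$-bundles of constant symbol and their isomorphisms.

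A map $\varphi\colon M\to L/L^0\subset\Flag(V,\phi)$ filters the bundle
$R=M\times V$. It is \emph{osculating} if $\nabla=\dd$ satisfies
$\nabla_{\f^p}R^q\subset R^{p+q}$, and its symbol is that of $(R,\dd)$. Here
\[
Q=\varphi^*L=\{(x,g)\in M\times L\colon g\phi=\varphi(x)\},\qquad
\omega=g^{-1}\dd g .
\]
Two osculating maps are \emph{equivalent} if $\varphi'\circ f=c\,\varphi$ for some
$c\in L$ and some isomorphism $f$ of filtered manifolds.

\section{Normal frames and extrinsic normal Cartan connections}\label{sec3}

Let $(Q,\omega)$ have group $L^0$ and constant symbol of type $(\g_-,\gr V,L)$.
Conditions (C1) and (C2) are assumed only where stated.

\subsection{Adapted frames and their structure functions}

A frame is \emph{adapted} if all its values are adapted. Such frames exist near
every point. Indeed, for any frame $\sigma$ the map
$x\mapsto\operatorname{im}s_{\sigma(x)}$ into a Grassmannian of $\lf_-$ is smooth,
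and by \eqref{eq:symbol} its values lie in the orbit $L^0/K$ of $\g_-$. A smooth
map with values in an orbit of a Lie group action is smooth as a map into that
homogeneous space \cite[5.14]{KMS}. So our map lifts locally to a map $a$ into
$L^0$, and $\sigma a$ is adapted. By \eqref{eq:symbol} again, if $\sigma$ is
adapted, the adapted frames on its domain are the $\sigma a$ with $a$ taking
values in $K$.

Let $\sigma\colon U\to Q$ be adapted, and put $\alpha=\sigma^*\omega$ and
$\theta=\alpha_-$. Since $\gr\alpha$ is a bijection onto $\g_-$, the map
$\theta\colon T_xM\to\g_-$ is an isomorphism of filtered spaces and
$\alpha=\theta+O(1)$. We can therefore define the \emph{structure function}
$\chi_\sigma\colon U\to C_+$ and the \emph{defect}
$\kappa_\sigma\colon U\to\g'\cap\lf^1$ by
\[
\alpha_{II}=\chi_\sigma\theta,\qquad \kappa_\sigma=\delta\chi_\sigma .
\]

\begin{df}
An adapted frame $\sigma$ is \emph{normal} if $\chi_\sigma$ takes values in $W$,
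that is, if $\kappa_\sigma=0$.
\end{df}

\subsection{Change of frame}

\begin{lem}\label{lem:change}
Let $\sigma\colon U\to Q$ be an adapted frame.
\begin{enumerate}
\item[$(1)$] For every $k\ge1$ and every $A\colon U\to\lf^k$,
\begin{equation}\label{eq:key}
\kappa_{\sigma e^A}\equiv\kappa_\sigma+A_{II}\pmod{\lf^{k+1}}.
\end{equation}
\item[$(2)$] Under {\rm(C1)}, $\chi_{\sigma h}=h^{-1}\cdot\chi_\sigma$ for every
$h\colon U\to G^0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\alpha$, $\theta$, $\chi$ for the objects of $\sigma$, and $\tilde\alpha$,
$\tilde\theta$, $\tilde\chi$ for those of the new frame.

(1) The form $e^{-A}\dd e^A$ is $\lf^k$-valued, so it is $O(k+1)$ by
\eqref{eq:gain}. Since $\alpha=\theta+O(1)$ and $2k\ge k+1$, the rule
\eqref{eq:gauge} gives
\[
\beta:=\tilde\alpha-\alpha=(e^{-\ad A}-1)\alpha+e^{-A}\dd e^A=[\theta,A]+O(k+1).
\]
In particular $\beta=O(k)$, and so $\tilde\chi\beta_-=O(k+1)$. Subtracting
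$\alpha_{II}=\chi\theta$ from $\tilde\alpha_{II}=\tilde\chi(\theta+\beta_-)$, we
get
\[
(\tilde\chi-\chi)\theta=\beta_{II}-\tilde\chi\beta_-=(\partial A)\theta+O(k+1).
\]
Hence $\tilde\chi=\chi+\partial A+O(k+1)$. Now apply $\delta$ and use
\eqref{eq:delta}.

(2) The form $h^{-1}\dd h$ is $\g^0$-valued, and $\Ad(h)$ preserves $\g^0$, $\g$
and $\g'$. So \eqref{eq:gauge} gives $\tilde\theta=h^{-1}\cdot\theta$ in $\g/\g^0$
and $\tilde\alpha_{II}=\Ad(h)^{-1}\alpha_{II}$, which is the assertion.
\end{proof}

\subsection{Normalization}

For an adapted frame $\sigma$ put
\[
N\sigma=\sigma\exp(-\kappa_\sigma).
\]
This is an adapted frame with the same domain.

\begin{prop}\label{prop:normal}
Let $\sigma\colon U\to Q$ be an adapted frame.
\begin{enumerate}
\item[$(1)$] The frame $N^\nu\sigma$ is normal.
\item[$(2)$] Assume {\rm(C1)} and {\rm(C2)}. If $\sigma$ is normal, the normal
frames on $U$ are exactly the $\sigma h$ with $h\colon U\to G^0$.
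\end{enumerate}
\end{prop}

\begin{proof}
(1) If $\kappa_\sigma$ takes values in $\lf^k$, then $\kappa_{N\sigma}$ takes
values in $\lf^{k+1}$, by \eqref{eq:key} with $A=-\kappa_\sigma$. We start with
$k=1$, and $\lf^{\nu+1}=0$.

(2) By Lemma~\ref{lem:change}(2) and (C2), right multiplication by a $G^0$-valued
function preserves normality. By \eqref{eq:K}, such a multiplication brings any
normal frame on $U$ to the form $\sigma e^A$ with $A\colon U\to\lf^k$ and $k=1$.
Since both $\sigma$ and $\sigma e^A$ have zero defect, \eqref{eq:key} shows that
$A-A_I=A_{II}$ takes values in $\lf^{k+1}$. By the Campbell--Hausdorff formula,
$e^Ae^{-A_I}$ then takes values in $\exp\lf^{k+1}$. Thus a further multiplication,
by the $G^0$-valued function $e^{-A_I}$, raises $k$ by one. After $\nu$ such steps
the frame is $\sigma$.
\end{proof}

\subsection{The Cartan bundle}

We regard elements of $C_+$ as maps $\g\to\g'$ vanishing on $\g^0$.

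\begin{df}
An extrinsic bundle $(P,\omega)$ with group $G^0$ is a \emph{$W$-normal extrinsic
Cartan connection} if $\omega_I\colon T_zP\to\g$ is bijective for all $z$, and the
function $\chi$ defined by $\omega_{II}=\chi\omega_I$ takes values in $W$.
\end{df}

Under (C1) the form $\omega_I$ is equivariant, so it is a Cartan connection of
type $(\g,G^0)$ in the usual sense. We can now collect the results.

\begin{thm}\label{thm:main}
Assume {\rm(C0)}, {\rm(C1)} and {\rm(C2)}, and consider objects of constant symbol
of type $(\g_-,\gr V,L)$.
\begin{enumerate}
\item[$(1)$] The bundle $Q$ has exactly one reduction $P$ to $G^0$ that is a
$W$-normal extrinsic Cartan connection. For any adapted frame
$\sigma\colon U\to Q$ it is given by
\[
P|_U=(N^\nu\sigma)(U)\cdot G^0 .
\]
\item[$(2)$] Restriction is a bijection from the isomorphisms $Q\to Q'$ to the
isomorphisms $P\to P'$.
\item[$(3)$] Two osculating maps with connected domains are equivalent if and only
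if their connections $P$ and $P'$ are isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $P$ be the union of the images of all normal frames. By
Proposition~\ref{prop:normal}, $P$ is given by the stated formula, it is a smooth
reduction to $G^0$, and its local sections are exactly the normal frames. Let
$\sigma$ be one of them and $z=\sigma(x)$. In the splitting
$T_zP\cong T_xM\oplus\g^0$ given by $\sigma$ we have $\omega(X,Z)=\alpha(X)+Z$. As
$\theta=\alpha_-$ is bijective, so is $\omega_I$, and
$\omega_{II}=\chi_\sigma(x)\omega_I$. Hence $\chi(z)=\chi_\sigma(x)\in W$.

Let $\tau$ be a section of any $W$-normal reduction, and $\alpha=\tau^*\omega$.
Then $\alpha_{II}=(\chi\circ\tau)\alpha_-=O(1)$, so $\gr\alpha$ takes values in
$\g_-$. It is injective by \eqref{eq:symbol}, and $\dim M=\dim\g_-$, so $\tau$ is
adapted. Moreover $\chi_\tau=\chi\circ\tau$ takes values in $W$. Thus $\tau$ is
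normal, and the reduction is $P$.

(2) For any frame we have $\f^p=(\sigma^*\omega)^{-1}(\lf^p)$, because the symbol
is injective. So the filtration of $M$, adaptedness and normality can all be read
from the form $\sigma^*\omega$. An isomorphism $Q\to Q'$ therefore covers an
isomorphism of filtered manifolds and maps $P$ onto $P'$. Conversely, an
isomorphism $F\colon P\to P'$ has a unique extension with $F(za)=F(z)a$ for
$a\in L^0$, and the extension preserves $\omega$ by \eqref{eq:gauge}.

(3) If $\varphi'\circ f=c\,\varphi$, then $(x,g)\mapsto(f(x),cg)$ is an
isomorphism $Q\to Q'$, and (2) applies. Conversely, write an isomorphism $P\to P'$
as $(x,g)\mapsto(f(x),g')$. From $g'^{-1}\dd g'=g^{-1}\dd g$ it follows that
$c=g'g^{-1}$ is locally constant on $P$. It is also $G^0$-invariant, so it
descends to $M$ and is constant. Then
$\varphi'(f(x))=g'\phi=c\,\varphi(x)$.
\end{proof}

By Section~\ref{ss:bundles}, $P$ is congruent to the bundle we started from, and
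part (2) is the equivalence criterion for extrinsic bundles and for differential
equations. The theorem of the introduction is proved.

\section{Invariants and rigidity}\label{sec4}

\subsection{The structure equation}

On $P$ we have $\omega=(1+\chi)\omega_I$ and
$\dd\omega_I=-\frac12[\omega,\omega]_I$. So $\omega$ amounts to the absolute
parallelism $\omega_I$ together with the function $\chi$, and the structure
functions of this parallelism are polynomials in $\chi$. In this sense $\chi$ and
its iterated derivatives form a complete system of invariants.

The components $\chi_k$ of degree $k$ satisfy a recursion, which we derive on $P$
and along a frame at the same time. Let $\Sigma$ be either $P$ or the image of an
adapted frame; in the second case (C1) and (C2) are not needed. On $\Sigma$ we
have $\omega_{II}=\chi\omega_-$. For $v\in\g_-$ define a vector field $D_v$ on
$\Sigma$ by $\omega_I(D_v)=v$ in the first case, and by $\omega_-(D_v)=v$ in the
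second. Then $\omega(D_v)=v+\lambda v$, where $\lambda-\chi$ takes values in
$\Hom(\g_-,\g^0)$ and vanishes if $\Sigma=P$. In particular $\lambda=O(1)$.

\begin{prop}\label{prop:bianchi}
On $\Sigma$ we have $\partial\chi_k=\Psi_k$, where $\Psi_k$ is a universal
polynomial in the $\chi_j$, $D_v\chi_j$ and $\lambda_j$ with $j<k$. It vanishes if
all $\chi_j$ with $j<k$ vanish identically. In particular $\Psi_1=0$.
\end{prop}

\begin{proof}
The equation $\dd\omega+\frac12[\omega,\omega]=0$ gives
\[
\omega([D_v,D_w])=D_v(\lambda w)-D_w(\lambda v)+[v+\lambda v,w+\lambda w].
\]
Substituting this into $\omega_{II}=\chi\omega_-$ and using $[\g,\g]\subset\g$, we
obtain
\[
(\partial\chi)(v,w)=D_w(\chi v)-D_v(\chi w)-[\lambda v,\lambda w]_{II}
+\chi\big([v,\lambda w]+[\lambda v,w]+[\lambda v,\lambda w]\big)_- .
\]
Take $v\in\g_p$ and $w\in\g_q$, with $p,q<0$, and consider the components in
$\lf_{p+q+k}$. The left side gives $(\partial\chi_k)(v,w)$. The derivative terms
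involve only $\chi_{k+q}$ and $\chi_{k+p}$. Every other term has at least two
factors $\chi_j$ or $(\lambda-\chi)_j$, whose degrees are positive and add up
to~$k$. At least one factor is a $\chi_j$, because $[\g^0,\g^0]_{II}=0$.
\end{proof}

The operator $\partial$ is injective on any graded complement to
$W\cap\ker\partial$ in $W$. So on $P$ the proposition expresses $\chi$, degree by
degree, through its component in $W\cap\ker\partial\cong H^1_+(\g_-,\lf/\g)$ and
the derivatives of that component.

\subsection{Vanishing of cohomology and rigidity}

Let $S\subset L$ be the connected subgroup with Lie algebra $\g$, and
$S^0=S\cap L^0$. The \emph{standard model} is the map
$\varphi_{\rm model}\colon S/S^0\to L/L^0$, where $S/S^0$ has the invariant
filtration defined by the $\g^p$.

\begin{cor}
Assume {\rm(C0)}, and let $\varphi$ be an osculating map of constant symbol of
type $(\g_-,\gr V,L)$.
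\begin{enumerate}
\item[$(1)$] Under {\rm(C1)} and {\rm(C2)}, $\varphi$ is locally equivalent to
$\varphi_{\rm model}$ if and only if $\chi=0$ on $P$.
\item[$(2)$] If $H^1_+(\g_-,\lf/\g)=0$, then $\varphi$ is locally equivalent to
$\varphi_{\rm model}$, whether or not {\rm(C1)} and {\rm(C2)} hold.
\end{enumerate}
\end{cor}

\begin{proof}
Regard frames as lifts $\sigma\colon U\to L$ of $\varphi$, with $U$ connected.
Suppose that an adapted frame has $\chi_\sigma=0$. Then $\sigma^{-1}\dd\sigma$ is
$\g$-valued, so $\sigma=cs$ with $c\in L$ constant and $s\colon U\to S$. The
differential of $f=sS^0\colon U\to S/S^0$, translated to the origin by $s^{-1}$,
is $\theta$. Hence $f$ is a local isomorphism of filtered manifolds, and
$\varphi=c\,\varphi_{\rm model}\circ f$. Conversely, if $\varphi$ has this form, a
local lift $s$ of $f$ gives an adapted frame $\sigma=cs$ with $\chi_\sigma=0$.
This frame is normal, so $\chi=0$ on $P|_U$ by Lemma~\ref{lem:change}(2). This
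proves (1).

For (2), choose any graded complements $\g'$ and $W$, and take a normal frame
$\sigma$ by Proposition~\ref{prop:normal}(1). If $\chi_\sigma$ were not
identically zero, its lowest nonzero component would take values in
$W\cap\ker\partial=0$, by Proposition~\ref{prop:bianchi}. So $\chi_\sigma=0$, and
the first paragraph applies.
\end{proof}

\subsection{Example}

Let $L=\mathrm{SL}(3,\R)$, with $\deg E_{ij}=j-i$. Put $X=E_{21}+E_{32}$,
$Y=E_{12}+E_{23}$ and $\g_-=\R X$. Then $\g=\langle X,[X,Y],Y\rangle$. Take for
$\g'$ the orthogonal complement of $\g$ for the trace form, and
$W=\{c\colon cX\in\R E_{13}\}$.

A projective plane curve without inflection points has a local lift
$\gamma(t)\in\R^3$ with $\det(\gamma,\gamma',\gamma'')=1$, so that
$\gamma'''=p\gamma'+q\gamma$. The frame $\sigma=(\gamma,\gamma',\gamma'')$ of its
osculating flag is adapted. Since $[X,E_{13}]=E_{23}-E_{12}$,
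\[
\sigma^{-1}\sigma'=X+pE_{23}+qE_{13}
=\Big(X+\frac p2Y\Big)+\frac p2[X,E_{13}]+qE_{13}.
\]
Thus $\kappa_\sigma=\frac p2E_{13}$, and for
$\tau=N\sigma=\sigma\exp(-\frac p2E_{13})$ the rule \eqref{eq:gauge} gives
\[
\tau^{-1}\tau'=\Big(X+\frac p2Y\Big)+\Big(q-\frac{p'}2\Big)E_{13}.
\]
One step has made the frame normal. The first summand is the projective connection
of the curve, and $q-p'/2$ is the classical Laguerre--Forsyth
invariant~\cite{Wil}.

\end{document}
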